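\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrM}{\mathcal{M}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\scrR}{\mathcal{R}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\scrX}{\mathcal{X}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OD}{OD}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Twisted second moments of Rankin--Selberg convolutions and a positive proportion of simultaneous non-vanishing}
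\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be holomorphic Hecke cusp forms for $\SL_2(\Z)$, of any weights. We evaluate the moment of $\lambda_j(\ell)L(1/2+it,f\times u_j)L(1/2-it,g\times u_j)$ over Maass forms $u_j$ in a short spectral window, with an error term that grows only like $\ell^{1/2}$. For $\ell=1$ we save a power of $T$ in windows of length $T^{1/3+\epsilon}$ for all $|t|\le T^{6/7-\epsilon}$. We deduce that $L(1/2,f\times u_j)$ and $L(1/2,g\times u_j)$ are simultaneously non-zero for more than $1/34$ of the $u_j$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the spectral moment of two Rankin--Selberg convolutions evaluated by Hoffstein and Lee \cite{HL}. In level one we widen the range of their formula and insert a Hecke eigenvalue into it, so that the moment can be mollified. We first fix notation.

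\subsection{The spectrum of $L^2(\SL_2(\Z)\backslash\HH)$}
Let
\[
u_j(z)=\sum_{n\ne0}\rho_j(n)\sqrt y\,K_{ir_j}(2\pi|n|y)e(nx),\qquad r_j>0,
\]
run over an orthonormal basis of Hecke--Maass cusp forms, with Hecke eigenvalues $\lambda_j(n)$. Put
\[
\omega_j=\frac{|\rho_j(1)|^2}{\cosh\pi r_j}=\frac2{L(1,\sym^2u_j)},\qquad \tau_\nu(n)=\sum_{ab=n}(a/b)^\nu .
\]
The Eisenstein series $E_r=E(\cdot,1/2+ir)$ has Hecke eigenvalues $\tau_{ir}(n)$. We write $u$ for either $u_j$ or $E_r$, and $\lambda_u(n)$ for its Hecke eigenvalues. For an even function $h$ let
\[
\scrA_h[F]=\sum_jh(r_j)\omega_jF(u_j)+\frac1\pi\int_{-\infty}^\infty\frac{h(r)F(E_r)}{|\zeta(1+2ir)|^2}\,dr .
\]
We take $\theta\le1/4$ such that every non-zero Laplace eigenvalue of every $\Gamma_0(q)$ is at least $1/4-\theta^2$. Kim and Sarnak \cite{KS} showed that $\theta=7/64$ is allowed.

\subsection{The object of study: twisted second moments}
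Let $f$ and $g$ be normalized Hecke cusp forms for $\SL_2(\Z)$ of weights $k$ and $k'$, with Hecke eigenvalues $\lambda_f(n),\lambda_g(n)\ll n^\epsilon$. They may be equal. Set
\[
L(s,f\times u)=\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n)\lambda_u(n)}{n^s},\qquad
G_f(v,r)=(2\pi)^{-2v}\Gamma(\tfrac k2+v+ir)\Gamma(\tfrac k2+v-ir).
\]
If $u$ has spectral parameter $r$, then $G_f(v,r)L(1/2+v,f\times u)$ is an even entire function of $v$. With
\[
h(r)=e^{-(r-T)^2/\Delta^2}+e^{-(r+T)^2/\Delta^2},
\]
the moment we consider is
\[
S_\ell(\nu,\mu)=\scrA_h\big[\lambda_u(\ell)L(1/2+\nu,f\times u)L(1/2+\mu,g\times u)\big].
\]

The main term is easiest to describe with random Hecke eigenvalues. Let the $\lambda(p)\in[-2,2]$ be independent and Sato--Tate distributed, and define $\lambda(n)$ by the Hecke relations. Then $\E[\lambda(m)\lambda(n)]=\delta_{m,n}$. For $\Re\nu,\Re\mu>1/2$ put
\[
Z_\ell(\nu,\mu)=\E\big[\lambda(\ell)L(1/2+\nu,f\times\lambda)L(1/2+\mu,g\times\lambda)\big].
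\]
This is an Euler product, and
\begin{equation}\label{e:Z}
Z_\ell(\nu,\mu)=\frac{\zeta(1+2\nu)\zeta(1+2\mu)L(1+\nu+\mu,f\times g)}{\zeta(2+2\nu+2\mu)}\,z_\ell(\nu,\mu).
\end{equation}
Here $z_\ell$ is the product over $p\mid\ell$ of the Euler factor of $Z_\ell$ divided by that of $Z_1$. It is holomorphic and $O(\ell^\epsilon)$ for $\Re\nu,\Re\mu\ge-1/2+\epsilon$. Let
\[
\Xi(v,w;r)=\frac{G_f(v,r)G_g(w,r)}{G_f(\nu,r)G_g(\mu,r)},\qquad
H(v,w)=\frac1{\pi^2}\int_{-\infty}^\infty h(r)\,r\tanh(\pi r)\,\Xi(v,w;r)\,dr,
\]
so that $H_0:=H(\nu,\mu)\sim2\pi^{-3/2}T\Delta$. The main term is
\[
\scrM_\ell(\nu,\mu)=\sum_{\epsilon_1,\epsilon_2=\pm1}H(\epsilon_1\nu,\epsilon_2\mu)\,Z_\ell(\epsilon_1\nu,\epsilon_2\mu).
\]
The simple poles along $\nu=0$, $\mu=0$ and, if $f=g$, along $\nu=\pm\mu$ cancel by symmetry. For $\ell=1$ this is the main term of \cite{HL}. Implied constants may depend on $f$, $g$, $\epsilon$ and on all parameters described as fixed.

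\subsection{Statement of the main result}
\begin{theorem}\label{thm:main}
Fix $0<\eta<1/3$ and $C>0$. Let $T^{1/3}\le\Delta\le T^{1-\eta}$ and $|t|\le T^{1-\eta}$.

{\rm(a)} For $1\le\ell\le T$ and $|\nu-it|,|\mu+it|\le C/\log T$,
\[
S_\ell(\nu,\mu)=\scrM_\ell(\nu,\mu)+O\Big(T^\epsilon\ell^{1/2}\Big(\frac{T^{3/2}}{\Delta^{1/2}}+T|t|^{1/2}+\Delta T^{2\theta}(1+|t|)^{1/2}\Big)\Big).
\]

{\rm(b)} Without the twist,
\[
S_1(it,-it)=\scrM_1(it,-it)+O\Big(T^\epsilon\Big(\frac{T^{3/2}}{\Delta^{1/2}}+\min\big\{T|t|^{1/2},\ \Delta|t|^{7/6}\big\}\Big)\Big).
\]
\end{theorem}

\begin{remark}
Write $\Delta=T^\alpha$ and $|t|=T^\beta$. Theorem 1.1 of \cite{HL} treats $S_1(it,-it)$ for $k=k'$, $1/3<\alpha<2/3$ and $\beta<2\alpha$, and its error term contains $T^{2\alpha}$. Part (b) removes that term and allows $k\ne k'$. It saves a power of $T$ whenever
\[
1/3<\alpha<1,\qquad \beta<\min\{1,\max\{2\alpha,6/7\}\}.
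\]
In the shortest windows this extends the range from $\beta\le2/3$ to $\beta<6/7$.

For $\beta>1-\alpha$ the exponent stated in \cite{HL} decreases with $k$. The bound reached in the argument of \cite[\S3.5]{HL} is $T^{1+\beta/2+\epsilon}$. We compare with the latter, and do not recover the dependence on $k$. The weight in \cite{HL} also carries a factor $(r^2+1/4)/(r^2+R)$, which would make no difference here. Hoffstein and Lee treat in addition general level and the pair $(it,it)$; we do not.
\end{remark}

\subsection{Applications}
Corollary 1.6 of \cite{HL} gives, in each window of length $T^{1/3+\epsilon}$, one form $u_j$ with $L(1/2,f\times u_j)L(1/2,g\times u_j)\ne0$. In longer windows we obtain a positive proportion. Forms are counted without weights.

\begin{theorem}\label{thm:nv}
Let $f\ne g$ and fix $1/3<\alpha\le1$. Put
\[
\vartheta_\alpha=\min\Big\{\frac{3\alpha-1}8,\frac{25}{128}\Big\},\qquad c_\alpha=(1+\vartheta_\alpha)^3 .
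\]
Consider the $u_j$ with $T<r_j\le T+T^\alpha$, as $T\to\infty$. The proportion with $L(1/2,f\times u_j)\ne0$ is at least $1-1/c_\alpha-o(1)$. If $c_\alpha>3/2$, that is, if $\alpha>0.7192\ldots$, then the proportion with
\[
L(1/2,f\times u_j)\,L(1/2,g\times u_j)\ne0
\]
is at least
\[
\Big(\frac{2c_\alpha-3}{2c_\alpha-1}\Big)^2-o(1).
\]
For $\alpha\ge41/48$ the two constants are $0.4144\ldots$ and $0.0296\ldots>1/34$.
\end{theorem}

Under Selberg's eigenvalue conjecture $25/128$ may be replaced by $1/4$. For $\alpha=1$ the second constant then becomes $(29/93)^2=0.0972\ldots$.

We know of no earlier positive proportion result for this pair of $L$-functions. Such results usually come from individual proportions above $1/2$, or from a mollified fourth moment as in \cite{KMV1,Z}. Neither is available here. We use instead that the two mollified values are asymptotically uncorrelated. An elementary inequality (Lemma~\ref{lem:ineq}) then lowers the threshold for the individual proportions from $1/2$ to $1/3$.

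For a single convolution, positive proportions are due to Kowalski, Michel and VanderKam \cite{KMV2} in the level aspect, and to H.~Wang and X.~Wang \cite{WW} in the weight aspect. The latter paper is the closest to ours. It proves the weight aspect analogue of Theorem~\ref{thm:main}(a) for $f=g$ and $t=0$, with $\ell$ in place of $\ell^{1/2}$ in the first error term. It reaches the proportion $0.3315\ldots$, just under the threshold $1/3$. So the factor $\ell^{1/2}$ is essential to Theorem~\ref{thm:nv}.

Upper bounds for the untwisted moment are due to Lau, Liu and Ye \cite{LLY} and to Jutila and Motohashi \cite{JM2}. Z.~Wang \cite{W} gives upper bounds at the central point when $f$ is replaced by a Maass form with growing eigenvalue. The error term $T^{3/2}\Delta^{-1/2}$ also appears for triple products in \cite{BJN}.

One expects Theorem~\ref{thm:main} to give an asymptotic formula for all $\alpha>0$ and $\beta<1$, and Theorem~\ref{thm:nv} to hold with proportion one. We prove neither. Any $\alpha<1/3$ would break the Weyl bound.

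\subsection{An outline of the paper}
As in \cite{HL}, we build the second moment from the first moment formula of Hoffstein, Lee and Nastasescu \cite{HLN}. This is done in \S\ref{s:first}. We bring in the second $L$-function by an approximate functional equation, so the whole main term comes from the diagonal.

The off-diagonal term $\OD$ is bounded in \S\ref{s:OD}. We use Selberg's shifted Dirichlet series \cite{Se} on $\Gamma_0(q)$, for $q\mid\ell$, and sum over the shifts with the spectral large sieve, as in \cite{JM2,LLY,BM}. This needs a triple product estimate with the right dependence on the level, a point left open in \cite{HL}. We prove it in Lemma~\ref{lem:triple}. The mollified moments are computed in \S\ref{s:moll}, and the theorems are proved in \S\ref{s:proofs}.

\section{From the first moment to the second moment}\label{s:first}

\subsection{The first moment formula}
The following is a form of \cite[Theorem 1.2]{HLN}. We include a proof, since we rely on the exact shape of the kernels. Let
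\begin{align*}
B^+(v)&=2(2\pi)^{2v}\Gamma(\nu-v)\Gamma(-\nu-v)\cos\pi v,\\
B^-(v)&=2(2\pi)^{2v}\Gamma(\nu-v)\Gamma(-\nu-v)\cos\pi\nu .
\end{align*}

\begin{proposition}\label{prop:first}
Let $h_1$ be even, holomorphic and of Gaussian decay in $|\Im r|\le2$, with $h_1(\pm i/2)=0$. Let $|\Re\nu|<1$, $\nu\ne0$, and put
\[
H_1(v)=\frac1{\pi^2}\int_{-\infty}^\infty h_1(r)\,r\tanh(\pi r)\frac{G_f(v,r)}{G_f(\nu,r)}\,dr,\qquad
\Phi^\pm(y)=\frac1{2\pi i}\int_{(\sigma)}B^\pm(v)H_1(v)y^v\,dv,
\]
where $-k/2<\sigma<-|\Re\nu|$. Then for $n\ge1$
\begin{multline*}
\scrA_{h_1}\big[\lambda_u(n)L(1/2+\nu,f\times u)\big]=\sum_{\epsilon_1=\pm1}\zeta(1+2\epsilon_1\nu)\frac{\lambda_f(n)}{n^{1/2+\epsilon_1\nu}}H_1(\epsilon_1\nu)\\
+\frac1{\sqrt n}\sum_{m\ne n}\lambda_f(m)\Big(\frac mn\Big)^{\frac{k-1}2}\tau_\nu(|m-n|)\,\Phi^\pm\Big(\frac{|m-n|}n\Big),
\end{multline*}
where $\pm$ is the sign of $m-n$.
\end{proposition}

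\begin{proof}
Suppose first that $3/4<\Re\nu<1$. We open the $L$-function and use the Kuznetsov formula \cite[Chapter 2]{Mo}:
\begin{equation}\label{e:kuz}
\scrA_{h_1}[\lambda_u(m)\lambda_u(n)]=\frac{\delta_{m,n}}{\pi^2}\int_{-\infty}^\infty h_1(r)r\tanh(\pi r)\,dr+\sum_{c\ge1}\frac{S(m,n;c)}c\,h_1^+\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{equation}
where
\[
h_1^+(x)=\frac{2i}\pi\int_{-\infty}^\infty J_{2ir}(x)\frac{r\,h_1(r)}{\cosh\pi r}\,dr .
\]
The diagonal gives the term $\epsilon_1=1$. Shifting the $r$-contour shows that $h_1^+(x)\ll\min(1,x^2)$. By Weil's bound the sum over $m$ and $c$ converges absolutely.

We open the Kloosterman sum and apply Voronoi summation in $m$. The Mellin transform of $h_1^+$ is holomorphic and $O(|z|^{\Re z-1})$ in $-3<\Re z<0$. Hence the usual proof, by the functional equation of the additive twists of $L(s,f)$, applies to our weight, and the resulting sums converge absolutely. The sum over $c$ of the Ramanujan sums is then standard, and the off-diagonal equals
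\begin{equation}\label{e:vor}
i^k(4\pi)^{2\nu}n^{\nu-1/2}\Big(\zeta(2\nu)\lambda_f(n)I(1)+\sum_{m\ne n}\lambda_f(m)\frac{\tau_\nu(|m-n|)}{|m-n|^\nu}I\Big(\frac mn\Big)\Big),
\end{equation}
where $I(x)=\int_0^\infty\xi^{-2\nu}h_1^+(\xi)J_{k-1}(\xi\sqrt x)\,d\xi$.

Let $I_r(x)$ be the same integral with $J_{2ir}$ in place of $h_1^+$. Put $y=|x-1|$ and $a_\pm=k/2-\nu\pm ir$. The Weber--Schafheitlin formula \cite[10.22.56]{DLMF}, followed by Pfaff's transformation when $x>1$, gives
\[
4^\nu x^{\frac{1-k}2}I_r(x)=
\begin{cases}
\dfrac{\Gamma(a_+)F(a_+,a_-;k;x)}{\Gamma(1-a_-)\Gamma(k)},&x<1,\\[3mm]
\dfrac{y^{-a_+}\Gamma(a_+)F(a_+,k-a_-;1+2ir;-1/y)}{\Gamma(k-a_+)\Gamma(1+2ir)},&x>1.
\end{cases}
\]
We insert the Barnes integrals \cite[15.6.7 and 15.6.6]{DLMF}, respectively, and use the reflection formula. In both cases the right side becomes
\begin{equation}\label{e:barnes}
\frac{i^ky^\nu}{\pi(2\pi)^{2\nu}}\cdot\frac1{2\pi i}\int_{(\sigma)}\Gamma(\nu-v)\Gamma(-\nu-v)\frac{G_f(v,r)}{G_f(\nu,r)}\,s(v,r)\,(4\pi^2y)^v\,dv,
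\end{equation}
with $s(v,r)=-\sin\pi(\nu+ir)$ for $x<1$ and $s(v,r)=\sin\pi(v-ir)$ for $x>1$. Only the part of $s$ that is odd in $r$ contributes to $I$. Therefore
\[
I(x)=i^k(4\pi)^{-2\nu}x^{(k-1)/2}y^\nu\,\Phi^\pm(y).
\]
Letting $x\to1^-$ and using Gauss's formula gives $I(1)=2i^k4^{-\nu}(2\pi)^{-4\nu}\cos(\pi\nu)\Gamma(2\nu)H_1(-\nu)$. By the functional equation of $\zeta$, the first term of \eqref{e:vor} is the term $\epsilon_1=-1$.

It remains to continue in $\nu$. For $x>1$, the product $G_f(v,r)s(v,r)$ is a constant times
\[
(2\pi)^{-2v}\,\Gamma(k/2+v+ir)/\Gamma(1-k/2-v+ir).
\]
As $h_1(-i/2)=0$, we may move $r$ to $\Im r=-3/2+\epsilon$ and then $v$ to $\Re v=-k/2-3/2+2\epsilon$. Thus
\begin{equation}\label{e:decay}
\Phi^+(y)\ll y^{-k/2-3/2+2\epsilon}\qquad(y\ge1).
\end{equation}
So the sum over $m$ is holomorphic for $|\Re\nu|<1$. The left side is entire, and the identity persists.
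\end{proof}

\subsection{Upper bounds for the kernels}\label{ss:kernels}
Until the end of \S\ref{s:OD} we keep the hypotheses of Theorem~\ref{thm:main}. We write
\[
\jb x=1+|x|,\qquad K=T/\Delta,\qquad\text{so that } K^3\le T^2 .
\]
A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. The value of $\epsilon$ may change from line to line.

We make three reductions. By symmetry, $k\ge k'$. Next, by the maximum principle in $\nu$ and then in $\mu$, we may enlarge $C$ and assume that $|\nu|,|\mu|,|\nu\pm\mu|\ge1/\log T$. If $|t|\ge1$, only $\mu$ has to be moved. Finally, we replace $h$ by $h\chi$, where
\[
\chi(r)=\big(1-e^{-(r^2+1/4)/T^{2-\eta}}\big)^{\lceil T\rceil}.
\]
This changes $S_\ell$ and $\scrM_\ell$ by negligible amounts. In the strip $|\Im r|\le2$ the function $\chi$ is bounded, vanishes at $\pm i/2$, and is $O(e^{-T})$ for $|\Re r|\le2T^{1-\eta}$.

Call $w$ \emph{admissible} if $-1/2\le\Re w\ll1$ and $\big||\Im w|-|t|\big|\le T^\epsilon$. Let $\Phi_w^\pm$ be the kernels of Proposition~\ref{prop:first} for
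\[
h_1(r)=h_w(r):=h(r)\,G_g(w,r)/G_g(\mu,r).
\]
For this choice $H_1(v)=H(v,w)$. Write $v=\sigma+i\gamma$ and
\[
H^\flat(v,w)=\frac2{\pi^2}\int_{T/2}^{2T}e^{-(r-T)^2/\Delta^2}\,r\,\Xi(v,w;r)\,dr .
\]
Stirling's formula gives, for bounded $\sigma\le-1/4$,
\begin{equation}\label{e:B}
B^\pm(v)\ll(T\jb\gamma)^\epsilon\big(\jb{\gamma-t}\jb{\gamma+t}\big)^{-\sigma-1/2}.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $w$ be admissible and $\sigma$ bounded.
\begin{enumerate}
\item If $|\sigma|\le1$, then $H(v,w)-H^\flat(v,w)\ll(T\jb\gamma)^{-A}$.
\item If $|\gamma|\le T/4$ and $T/2\le r\le2T$, then $\Xi(v,w;r)\ll T^{2\Re(v+w)}$.
\item If $|\gamma+\Im w|\ge KT^\epsilon$, and either $|\sigma|\le1$ or $|\gamma|\le T/4$, then $H^\flat(v,w)\ll(T\jb\gamma)^{-A}$.
\item For $y>0$ (with $y<1$ in the case of $\Phi^-_w$),
\[
\Phi^\pm_w(y)\ll T^{2\Re w+O(1)}y^{-1/2}(1+y)^{-(k+1)/2}.
\]
If moreover $y\ge T^{\epsilon-2}K(K+|t|)$, then $\Phi^\pm_w(y)\ll T^{-A}(1+y)^{-k/2-3/4}$.
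\end{enumerate}
\end{lemma}

\begin{proof}
For $|r|\ge2T^{1-\eta}$ and $|\sigma|\le1$, Stirling's formula gives
\[
\Xi\ll(T+|r|+|\gamma|)^{O(1)}e^{-\pi\max(0,|\gamma|-|r|)}.
\]
For smaller $|r|$ we lose a factor $e^{O(|t|+T^\epsilon)}$, which $\chi$ absorbs. This proves (1), and (3) for $|\gamma|>3T$. Part (2) is also Stirling's formula.

For the rest of (3), assume that $|\gamma|\le3T$ and $\gamma+\Im w>0$; the other sign is symmetric. We move the $r$-contour up by $\Delta$, crossing no pole. With $\psi=\Gamma'/\Gamma$, we have for $0\le b\le\Delta$
\[
\partial_b\log|G_f(v,r+ib)|=\Re\psi(\tfrac k2+v-ir+b)-\Re\psi(\tfrac k2+v+ir-b).
\]
If $|\gamma|\le T/4$, this is $-F(\gamma)+O(1/T)$, where
\[
F(\gamma)=\frac12\log\frac{(r+\gamma)^2+b^2}{(r-\gamma)^2+b^2}
\]
is odd and $F'\asymp1/T$. If $T/4\le\gamma\le3T$, it is at most a negative constant. The first description also applies to the other three factors of $\Xi$, and $\Im(\nu+\mu)\ll1$. Hence
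\[
\partial_b\log|\Xi(v,w;r+ib)|\le-c\,(\gamma+\Im w)/T
\]
for some $c>0$. On the shifted line the Gaussian has grown by a bounded factor, while $\Xi$ has gained $e^{-c(\gamma+\Im w)/K}$. On the two vertical sides the Gaussian is negligible. This proves (3).

The first bound in (4) follows from the line $\sigma=-1/2$ when $y\le1$, and from the contours used for \eqref{e:decay} when $y\ge1$. On these contours Stirling's formula and the factor $\chi$ give polynomial dependence on $T$, as in (1).

For the second bound we may therefore assume $y\le T^{O(1)}$. By (1) and (3) we replace $H$ by $H^\flat$ and truncate to $|\gamma+\Im w|\le KT^{\epsilon}$. Then we move to $\sigma=-A$, the horizontal segments being negligible by (3). By (2) and \eqref{e:B} the result is $\ll T^{O(1)}\big(K(K+|t|)T^{\epsilon-2}/y\big)^A$. The claim follows after adjusting $\epsilon$.
\end{proof}

\subsection{Construction of the second moment}
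Let
\[
\Omega(w)=\frac{e^{(w-\mu)^2}}{w-\mu}+\frac{e^{(w+\mu)^2}}{w+\mu}.
\]
This function is odd, so the functional equation gives
\[
L(1/2+\mu,g\times u)=\frac1{2\pi i}\int_{(2)}\frac{G_g(w,r)}{G_g(\mu,r)}L(1/2+w,g\times u)\,\Omega(w)\,dw .
\]
Put $\zeta^{(q)}(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$. The Hecke relations for $u$ and $g$ give
\begin{equation}\label{e:hecke}
\lambda_u(\ell)L(1/2+w,g\times u)=\sum_{aq=\ell}\frac{\lambda_g(a)\zeta^{(q)}(1+2w)}{a^{1/2+w}}\sum_{n\ge1}\frac{\lambda_g(n)\lambda_u(qn)}{n^{1/2+w}}.
\end{equation}
We apply Proposition~\ref{prop:first} with $h_w$ and $qn$. Since \eqref{e:hecke} also holds for the random eigenvalues $\lambda$, the diagonal terms add up to $Z_\ell$. Thus
\begin{equation}\label{e:split}
S_\ell(\nu,\mu)=\mathcal D+\OD,
\end{equation}
where
\begin{align*}
\mathcal D&=\sum_{\epsilon_1=\pm1}\frac1{2\pi i}\int_{(2)}H(\epsilon_1\nu,w)Z_\ell(\epsilon_1\nu,w)\,\Omega(w)\,dw,\\
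\OD&=\frac1{2\pi i}\int_{(2)}\sum_{aq=\ell}\frac{\lambda_g(a)\zeta^{(q)}(1+2w)}{a^{1/2+w}}\OD_q(w)\,\Omega(w)\,dw.
\end{align*}
With $x=qn/|d|$, and $\pm$ the sign of $d$,
\begin{equation}\label{e:ODq}
\OD_q(w)=q^{1/2+w}\sum_{d\ne0}\frac{\tau_\nu(|d|)}{|d|^{1+w}}\sum_{m-qn=d}\lambda_f(m)\lambda_g(n)\Big(1\pm\frac1x\Big)^{\frac{k-1}2}x^{-1-w}\,\Phi_w^\pm\Big(\frac1x\Big).
\end{equation}
The factor $\Omega(w)$ has Gaussian decay in $\big||\Im w|-|t|\big|$, while the other factors grow at most exponentially in this quantity. So in all $w$-integrals, before and after shifting contours, we restrict to admissible $w$.

\subsection{The main term}
\begin{proposition}\label{prop:diag}
We have $\mathcal D=\scrM_\ell(\nu,\mu)+O\big(T^\epsilon\Delta(K^{3/2}+\jb t^{1/2})\big)$.
\end{proposition}

\begin{proof}
Move the contour to $\Re w=-1/2+\epsilon$. The poles at $w=\pm\mu$ give $\scrM_\ell$. There is no pole at $w=0$, because $\Omega(0)=0$. If $f=g$ there are poles at $w=-\epsilon_1\nu$. Their residues cancel, since $\Omega$ is odd while $H$ and $z_\ell$ are then symmetric in their two arguments.

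On the new line, Lemma~\ref{lem:kernel} shows that $H(\epsilon_1\nu,w)\ll\Delta T^\epsilon$, and that it is negligible unless $|\Im(w+\epsilon_1\nu)|\le KT^\epsilon$. By \eqref{e:Z} and the convexity bounds,
\[
Z_\ell(\epsilon_1\nu,w)\ll T^\epsilon\jb t^{1/2}\jb{\Im(w+\epsilon_1\nu)}.
\]
Finally, $|\Im(w+\epsilon_1\nu)|$ is within $O(T^\epsilon)$ of $0$ or of $2|t|$. In the second case only $|t|\ll KT^\epsilon$ contributes.
\end{proof}

\section{Analysis of $\OD$ and the shifted Dirichlet series}\label{s:OD}

The aim of this section is the following bound.

\begin{proposition}\label{prop:OD}
We have
\[
\OD\ll T^\epsilon\ell^{1/2}\Delta\big(K(K+|t|)^{1/2}+T^{2\theta}\jb t^{1/2}\big),
\]
and the last term may be omitted if $\ell=1$. If $\ell=1$, $\nu=it$ and $|t|\ge1$, then also
\[
\OD\ll T^\epsilon\Delta\big(K^{3/2}+|t|^{7/6}\big).
\]
\end{proposition}

\subsection{A triple product estimate uniform in the level}
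Put $\delta=(k-k')/2$ and $k_0=(k+k')/2$. The function
\[
V(z)=y^{k/2}f(z)\cdot\overline{(qy)^{k'/2}g(qz)}
\]
has weight $2\delta$ on $\Gamma_0(q)$. We use the spectral decomposition in this weight \cite[\S4]{DFI}, with the unnormalized Petersson inner product. The symbol $\int\cdots d\varphi$ denotes the sum over an orthonormal basis of cusp forms, together with the usual integral over Eisenstein series. The constant function plays no role.

Each $\varphi$ is obtained by raising and renormalizing a form of one of two kinds. The first is a Maass form or Eisenstein series of weight $0$ and eigenvalue $1/4+\kappa^2$. If $\kappa$ is not real we call $\varphi$ \emph{exceptional}; then $|\kappa|\le\theta$. The second is a holomorphic cusp form of weight $l\le2\delta$, and then we put $i\kappa=(l-1)/2$.

For $\pm d>0$, write the $d$-th Fourier coefficient of $\varphi$ as
\[
\jb\kappa^{\mp\delta}e^{\pi|\Re\kappa|/2}\varrho_\varphi(d)\,|d|^{-1/2}W_{\pm\delta,i\kappa}(4\pi|d|y).
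\]
The raising operators change the Fourier coefficients by a factor that depends only on $\kappa$ and the sign of $d$. With our normalization this factor is bounded. So the large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI} reads, for $R,D\ge1$,
\begin{equation}\label{e:sieve}
\int_{|\kappa|\le R}\Big|\sum_{d\asymp D}a_d\,\varrho_\varphi(\pm d)\Big|^2d\varphi\ll\Big(R^2+\frac{D^{1+\epsilon}}q\Big)\sum_d|a_d|^2 .
\end{equation}
Define $b_\varphi$ by
\[
\langle V,\varphi\rangle=q^{1/2}\jb\kappa^{k_0-1}e^{-\pi|\Re\kappa|/2}\,b_\varphi .
\]

\begin{lemma}\label{lem:triple}
Uniformly in $q,R\ge1$, we have $\int_{|\kappa|\le R}|b_\varphi|^2\,d\varphi\ll q^\epsilon R^2$.
\end{lemma}

For a fixed group, estimates of this type go back to Good and to Bernstein and Reznikov \cite{BR}. The comparison of norms of derivatives used below is in the spirit of the conformal bootstrap \cite{KMP,A}.

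\begin{proof}
Let $\sR$ be the raising operator, equal to $iy\partial_x+y\partial_y+l/2$ in weight $l$. It satisfies the Leibniz rule and kills the second factor of $V$, which is bounded independently of $q$. Hence for $n\ge0$
\[
\|\sR^nV\|^2\ll[\SL_2(\Z):\Gamma_0(q)]\,\|\sR^n(y^{k/2}f)\|^2_{\SL_2(\Z)}\ll q^{1+\epsilon}\,\Gamma(n+1)\Gamma(n+k).
\]
On the other hand,
\[
\|\sR^nV\|^2=\int|\langle V,\varphi\rangle|^2\prod_{a=\delta}^{\delta+n-1}\big((a+\tfrac12)^2+\kappa^2\big)\,d\varphi\qquad(n\ge1),
\]
and every term is non-negative. Bounded $\kappa$ are covered by Bessel's inequality and the case $n=0$. For real $\kappa$ with $R/2\le|\kappa|\le R$, take $n=\lceil R^2\rceil$. The product is
\[
\frac{|\Gamma(n+\delta+\frac12+i\kappa)|^2}{|\Gamma(\delta+\frac12+i\kappa)|^2}\asymp\Gamma(n+\delta+\tfrac12)^2R^{-2\delta}e^{\pi|\kappa|},
\]
while $\Gamma(n+1)\Gamma(n+k)\asymp\Gamma(n+\delta+\frac12)^2R^{2k'}$. Since $k'+\delta=k_0$, this range contributes $O(q^\epsilon R^2)$. Now sum dyadically.
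\end{proof}

\subsection{Spectral description of the shifted sums}
Put $k^+=k'$ and $k^-=k$. For $\xi>1$ let
\[
\Gamma^\pm_\kappa(s)=\jb\kappa^{k^\pm-1}\frac{\Gamma(s-\frac12+i\kappa)\Gamma(s-\frac12-i\kappa)}{\Gamma(s\mp\delta)\Gamma(s+k_0-1)},\qquad
\scrP^\pm_\kappa(\xi)=\frac1{2\pi i}\int_{(2)}\Gamma^\pm_\kappa(s)\xi^s\,ds .
\]
For fixed $\kappa$ the integrand is $O(|s|^{-12})$ on vertical lines, as $k^\pm\ge12$.

\begin{lemma}\label{lem:spectral}
Let $W\in C_c^\infty(1,\infty)$ and $\pm d>0$. With $\xi=\max(m,qn)/|d|$,
\[
\sum_{m-qn=d}\lambda_f(m)\lambda_g(n)\Big(1-\frac1\xi\Big)^{\frac{k^\pm-1}2}W(\xi)=(4\pi)^{k_0}|d|^{1/2}\int b_\varphi\,\varrho_\varphi(d)\,\check W(\kappa)\,d\varphi,
\]
where $\check W(\kappa)=\int W(\xi)\scrP^\pm_\kappa(\xi)\,d\xi/\xi$.
\end{lemma}

\begin{proof}
The $d$-th Fourier coefficient of $V$ is
\[
q^{1/2}y^{k_0}\sum_{m-qn=d}\lambda_f(m)\lambda_g(n)\,m^{\frac{k-1}2}(qn)^{\frac{k'-1}2}e^{-2\pi(m+qn)y}.
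\]
For $\Re s=2$, integrate it against $e^{-2\pi|d|y}y^{s-2}dy$. The result is the inner product of $V$ with a square-integrable Poincar\'e series, so Parseval's identity applies. We use
\[
\int_0^\infty e^{-y/2}W_{a,i\kappa}(y)y^{s-2}dy=\frac{\Gamma(s-\frac12+i\kappa)\Gamma(s-\frac12-i\kappa)}{\Gamma(s-a)}
\]
and obtain
\[
\sum_{m-qn=d}\lambda_f(m)\lambda_g(n)\Big(1-\frac1\xi\Big)^{\frac{k^\pm-1}2}\xi^{-s}=(4\pi)^{k_0}|d|^{1/2}\int b_\varphi\,\varrho_\varphi(d)\,\Gamma^\pm_\kappa(s)\,d\varphi .
\]
Now apply Mellin inversion. Everything converges absolutely, since
\begin{equation}\label{e:Gdecay}
\Gamma^\pm_\kappa(s)\ll(|s|+\jb\kappa)^{O(1)}e^{-\pi\max(0,|\kappa|-|\Im s|)}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:P}
Let $\xi\ge10$. For real $|\kappa|\ge1$,
\[
\scrP^\pm_\kappa(\xi)=|\kappa|^{-1/2}\xi^{1/2}\big(\xi^{i\kappa}a_\kappa(\xi)+\xi^{-i\kappa}a_{-\kappa}(\xi)\big),\qquad(\xi\partial_\xi)^ja_{\kappa}(\xi)\ll_j(1+|\kappa|/\xi)^j .
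\]
For all other $\varphi$ and $j\le3$ we have $(\xi\partial_\xi)^j\scrP^\pm_\kappa(\xi)\ll\xi^{1/2+\epsilon}$, with an extra factor $\xi^\theta$ if $\varphi$ is exceptional.
\end{lemma}

\begin{proof}
For the last statement, move the contour to $\Re s=1/2+\epsilon$, or to $1/2+\theta+\epsilon$. In the holomorphic case $\Gamma^\pm_\kappa(s)$ has no pole in $\Re s>0$; here only $d>0$ occurs.

For real $|\kappa|\ge1$, close the contour to the left. The poles at $s=1/2+i\kappa-n$, $n\ge0$, contribute
\[
\frac{\jb\kappa^{k^\pm-1}\Gamma(2i\kappa)}{\Gamma(\frac12\mp\delta+i\kappa)\Gamma(k_0-\frac12+i\kappa)}\,\xi^{1/2+i\kappa}F\big(\tfrac12\pm\delta-i\kappa,\tfrac32-k_0-i\kappa;1-2i\kappa;\xi^{-1}\big).
\]
The other poles give the same with $-\kappa$. The first factor is $O(|\kappa|^{-1/2})$. Put $p(z)=(1+\sqrt{1-z})/2$. It suffices to show that the hypergeometric function at $z$ equals $p(z)^{2i\kappa}$ times a function that is holomorphic and $O(1)$ in $|z|\le1/4$.

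For bounded real $b_0$ and $b=b_0-i\kappa$, the quadratic transformation \cite[15.3.17]{AS} gives
\[
F(\tfrac12-i\kappa,b;1-2i\kappa;z)=p(z)^{-2b}F\big(b,b_0;1-i\kappa;z^2/(16p(z)^4)\big).
\]
The last series is $O(1)$ for $|z|\le1/2$, uniformly in $\kappa$. The relation
\[
F(a+1,b;c;z)=(1+a^{-1}z\partial_z)F(a,b;c;z)
\]
preserves the required form on a smaller disc, because $|a|\ge|\kappa|$. This settles the case $+\delta$. Euler's transformation $F(a,b;c;z)=(1-z)^{c-a-b}F(c-a,c-b;c;z)$ reduces the case $-\delta$ to it.
\end{proof}

\subsection{Upper bounds for the spectral weights}
In \eqref{e:ODq} we fix the sign of $d$ and insert smooth dyadic partitions $|d|\asymp D$ and $x\asymp X$. By Lemma~\ref{lem:kernel}(4) we may assume that
\begin{equation}\label{e:ranges}
X\ge\frac{T^{2-\epsilon}}{K(K+|t|)}\ge T^{1/3},\qquad DX\le qT^{2+\epsilon}.
\end{equation}
For the second condition, which says that $n\ll T^{2+\epsilon}$, move $w$ far to the right. There remain $O(\log^2T)$ pieces, each a finite sum. For these we move $w$ to $\Re w=\epsilon$.

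We have $\xi=x+1$ if $d>0$, and $\xi=x$ if $d<0$. So Lemma~\ref{lem:spectral} applies to each piece, with
\[
W(\xi)=\phi_1(x/X)\,\frac1{2\pi i}\int_{(\sigma)}B^\pm(v)H(v,w)\,x^{-1-w-v}\,dv .
\]
Here $\phi_1$ is supported in $[1/2,2]$ and has bounded derivatives, and $\sigma\in[-1,-1/4]$ is at our disposal. The piece equals
\begin{equation}\label{e:piece}
(4\pi)^{k_0}q^{1/2+w}\int b_\varphi\,\check W(\kappa)\sum_{d\ge1}\frac{\tau_\nu(d)\varrho_\varphi(\pm d)}{d^{1/2+w}}\,\phi_0\Big(\frac dD\Big)\,d\varphi,
\end{equation}
where $\phi_0$ is the dyadic cutoff. By Lemma~\ref{lem:kernel}, $(\xi\partial_\xi)^jW\ll T^{O(1)}(KT^\epsilon)^j$. Together with \eqref{e:Gdecay}, this shows that $|\kappa|>KT^\epsilon$ contributes negligibly.

\begin{lemma}\label{lem:weight}
For $R=\jb\kappa\ll KT^\epsilon$ we have
\[
\check W(\kappa)\ll T^\epsilon\Delta R^{-1/2}\min\Big\{1,\frac{XR(R+|t|)}{T^2}\Big\}^{1/2},
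\]
with an extra factor $T^{2\theta}$ if $\varphi$ is exceptional.
\end{lemma}

\begin{proof}
Let $A_r(\gamma)=B^\pm(v)\,\Xi(v,w;r)$, where $v=\sigma+i\gamma$. By Lemma~\ref{lem:kernel} we may replace $H$ by $H^\flat$ and assume $|\gamma|\le T/4$. We treat each $r\in[T/2,2T]$ separately; the integral over $r$ then contributes a factor $T\Delta$. By \eqref{e:B},
\begin{equation}\label{e:A}
A_r(\gamma)\ll T^{2\sigma+\epsilon}\big(\jb{\gamma-t}\jb{\gamma+t}\big)^{-\sigma-1/2}.
\end{equation}

Suppose that $\kappa$ is real and $|\kappa|\ge1$. By Lemma~\ref{lem:P} we must bound, for $\kappa$ of either sign,
\[
J=|\kappa|^{-1/2}\int A_r(\gamma)\int\phi_2(x)\,x^{-1/2-w-v+i\kappa}\,\frac{dx}x\,d\gamma .
\]
Here $\phi_2$ is supported on $x\asymp X$, and $(x\partial_x)^j\phi_2\ll U^j$ with $U=1+|\kappa|/X$. The inner integral is negligible unless $|\gamma-\gamma_0|\le UT^\epsilon$, where $\gamma_0=\kappa-\Im w$. In this range $\jb{\gamma-t}\jb{\gamma+t}\ll T^\epsilon R(R+|t|)$. We claim that for $\sigma=-1/2$ and $\sigma=-1$,
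\begin{equation}\label{e:J}
T\Delta\,J\ll T^\epsilon\Delta R^{-1/2}\Big(\frac{XR(R+|t|)}{T^2}\Big)^{-\sigma-1/2}.
\end{equation}
These are the two bounds required.

By \eqref{e:ranges} and $K^3\le T^2$, we have $U\ll T^\epsilon(1+|t|/K)$. So if $|t|\le KT^\epsilon$ or $|\kappa|\le X$, then $U\ll T^\epsilon$, and \eqref{e:J} follows on taking absolute values.

Otherwise $T^{1/3}\le|\kappa|\le|t|T^{-\epsilon}$, and
\[
U^2/|\kappa|\ll|\kappa|/X^2\ll T^\epsilon K^3t^2/T^4\le T^{\epsilon-2\eta}.
\]
We may therefore insert a smooth cutoff to $|\gamma-\gamma_0|\le|\kappa|^{1/2}$. On this interval one of $|\gamma\pm t|$ is $\asymp|\kappa|$, and the other is $\asymp|t|$. In particular $|\gamma|-|t|$ has constant sign, and $\big||\gamma|-|t|\big|\asymp|\kappa|$. For one sign, $B^\pm$ is exponentially small. For the other, Stirling's formula gives
\[
(\log A_r)''\ll1/|\kappa|,\qquad(\log|A_r|)'\ll1/|\kappa| .
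\]
So $A_r$ times the cutoff equals $e^{ic\gamma}F(\gamma)$, with $c$ real, $F\ll\mathcal F$ and $F'\ll\mathcal F|\kappa|^{-1/2}$. Here $\mathcal F$ is the bound \eqref{e:A} at $\gamma_0$. The Fourier transform of $F$ satisfies
\[
\|\hat F\|_1\ll\|F\|_2^{1/2}\|F'\|_2^{1/2}\ll\mathcal F .
\]
Integrating first over $\gamma$ and then over $\log x$, we get \eqref{e:J} again.

For the remaining $\varphi$, three integrations by parts bound the $x$-integral by
\[
X^{-1/2-\sigma+\epsilon}\jb{\gamma+\Im w}^{-3},
\]
times $X^\theta$ in the exceptional case. Also $1\le\jb{\gamma-t}\jb{\gamma+t}\ll T^\epsilon\jb t\jb{\gamma+\Im w}^2$. The choices $\sigma=-1/2$ and $\sigma=-1$ give the lemma, unless $\varphi$ is exceptional and $X>T^2$. In that case $\sigma=-1/2+\theta$ gives $\check W(\kappa)\ll T^\epsilon\Delta T^{2\theta}$.
\end{proof}

\subsection{Upper bounds for $\OD$}
We now prove Proposition~\ref{prop:OD}. Consider the part of \eqref{e:piece} with $\jb\kappa\asymp R$ and $\varphi$ not exceptional. We apply the Cauchy--Schwarz inequality, Lemmas~\ref{lem:triple} and~\ref{lem:weight}, and \eqref{e:sieve} with $D/q\le T^{2+\epsilon}/X$. This part is
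\begin{equation}\label{e:dyadic}
\ll T^\epsilon q^{1/2}\Delta R^{1/2}\min\Big\{1,\frac{XR(R+|t|)}{T^2}\Big\}^{1/2}\Big(R^2+\frac{T^2}X\Big)^{1/2}\ll T^\epsilon q^{1/2}\Delta R(R+|t|)^{1/2}.
\end{equation}
In the same way the exceptional part is $O(T^\epsilon q^{1/2}\Delta T^{2\theta}\jb t^{1/2})$. It is empty for $q=1$. Summing over dyadic $R\ll KT^\epsilon$ and over $q\mid\ell$ gives the first assertion.

Now let $q=1$, $\nu=it$ and $|t|\ge1$. The bound \eqref{e:dyadic} suffices if $R\le|t|^{2/3}T^\epsilon$ or $R\ge|t|T^{-\epsilon}$. In the remaining range we improve on the large sieve. If $\varphi$ comes from $u$, then $\varrho_\varphi(\pm d)=\varrho_\varphi(\pm1)\lambda_u(d)$, and
\[
\sum_{d\ge1}\frac{\tau_{it}(d)\lambda_u(d)}{d^s}=\frac{L(s+it,u)L(s-it,u)}{\zeta(2s)}.
\]
We apply Mellin inversion to $\phi_0$ and move to $\Re s=1/2$. Only $|\Im(s-w)|\le T^{\epsilon'}$ matters, for arbitrarily small $\epsilon'>0$. For Eisenstein series the poles lie outside this range, so their residues are negligible.

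For cusp forms we use the theorem of Jutila and Motohashi \cite[Theorem 1]{JM1}. Summed over short intervals, it gives
\[
\sum_{R\le r_j\le2R}\omega_j|L(1/2+i\gamma,u_j)|^4\ll R^{2+\epsilon}\qquad\text{for }|\gamma|\le R^{3/2-\epsilon}.
\]
So the cuspidal mean square of the $d$-sum is $O(T^\epsilon R^2)$. For Eisenstein series there are two zeta factors at height $\asymp|t|$ and two at height $\asymp R$. Weyl's bound for the former and the fourth moment for the latter give $O(T^\epsilon|t|^{2/3}R)$, which is $O(T^\epsilon R^2)$. Hence this range contributes
\[
\ll T^\epsilon\Delta R^{-1/2}\cdot R\cdot R\ll T^\epsilon\Delta K^{3/2}.
\]
This completes the proof of Proposition~\ref{prop:OD}.\qed

\section{The mollified moments}\label{s:moll}

The calculation in this section is the standard one for a symplectic family; compare \cite{So,CS,WW}. What we need in addition is the case $f\ne g$.

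Let $\Delta\asymp T^\alpha$ with $1/3<\alpha<1$, and fix
\begin{equation}\label{e:vartheta}
0<\vartheta<\min\{(3\alpha-1)/8,\ (1-2\theta)/4\}.
\end{equation}
Put $\scrL=\log T^2$, $M=T^{2\vartheta}$ and $\mathsf v=\big((1+\vartheta)^3-1\big)^{-1}$. Let $\phi$ be the cubic polynomial with
\[
\phi(0)=\phi'(0)=0,\qquad\phi''(x)=3\mathsf v\,(1+\vartheta-x).
\]
Then
\begin{equation}\label{e:phi}
\phi(\vartheta)+\phi'(\vartheta)=1,\qquad\frac13\int_0^\vartheta\phi''(x)^2dx=\mathsf v .
\end{equation}
Write $1/L(s,f\times u)=\sum_m c_f(m)m^{-s}$, and define
\[
M_f(u)=\sum_{m\le M}\frac{c_f(m)}{\sqrt m}\,\phi\Big(\frac{\log(M/m)}\scrL\Big),\qquad\scrX_f(u)=L(1/2,f\times u)\,M_f(u).
\]
Both are real, for $u=u_j$ and for $u=E_r$. The function $c_f$ is multiplicative, with
\[
c_f(p)=c_f(p^3)=-\lambda_f(p)\lambda_u(p),\qquad c_f(p^2)=\lambda_f(p^2)+\lambda_u(p^2),\qquad c_f(p^4)=1,
\]
and it vanishes on higher prime powers. So $c_f(m)$ is a linear combination of the $\lambda_u(\ell)$ with $\ell\mid m$, with coefficients $O(m^\epsilon)$ that do not depend on $u$.

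\begin{proposition}\label{prop:moll}
Let $Q$ be a fixed polynomial in finitely many of the $\lambda_u(p)$. As $T\to\infty$,
\[
\frac{\scrA_h[Q\scrX_f]}{H_0}\to\E[Q],\qquad\frac{\scrA_h[Q\scrX_f\scrX_g]}{H_0}\to(1+\mathsf v\,\mathbf 1_{f=g})\,\E[Q].
\]
\end{proposition}

\begin{proof}
We begin with the second moment. Shift the two $L$-values to $1/2+\nu$ and $1/2+\mu$, where $\nu=a/\scrL$ and $\mu=b/\scrL$. By Cauchy's formula it suffices to find the limit uniformly on $|a|=1$, $|b|=2$.

We have $QM_fM_g=\sum_{\ell\ll M^2}d_\ell\lambda_u(\ell)$, with $\sum|d_\ell|\ell^{1/2}\ll M^{2+\epsilon}$. By \eqref{e:vartheta}, the error terms in Theorem~\ref{thm:main}(a) add up to $o(H_0)$. By Stirling's formula,
\[
H(\epsilon_1\nu,\epsilon_2\mu)\sim H_0\,e^{-a-b}e^{\epsilon_1a+\epsilon_2b}.
\]
Let $\hat\phi(z)\ll|z|^{-3}$ be the Laplace transform of $\phi$. Then
\begin{equation}\label{e:double}
\sum_\ell d_\ell Z_\ell(\nu,\mu)=\frac1{(2\pi i)^2}\iint\hat\phi(z_1)\hat\phi(z_2)e^{\vartheta(z_1+z_2)}\,\scrR\Big(\nu,\mu,\frac{z_1}\scrL,\frac{z_2}\scrL\Big)dz_1dz_2,
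\end{equation}
initially with all real parts large, where
\[
\scrR(\nu,\mu,s_1,s_2)=\E\Big[Q\,\frac{L(1/2+\nu,f\times\lambda)L(1/2+\mu,g\times\lambda)}{L(1/2+s_1,f\times\lambda)L(1/2+s_2,g\times\lambda)}\Big].
\]
We expand the Euler factors to second order, using $\E[\lambda(p)]=0$ and $\E[\lambda(p)^2]=1$. This gives
\begin{multline*}
\scrR=\scrR_0\cdot\frac{\zeta(1+2\nu)\zeta(1+2\mu)L(1+2s_1,\sym^2f)L(1+2s_2,\sym^2g)}{L(1+\nu+s_1,f\times f)L(1+\mu+s_2,g\times g)}\\
\times\frac{L(1+\nu+\mu,f\times g)L(1+s_1+s_2,f\times g)}{L(1+\nu+s_2,f\times g)L(1+\mu+s_1,f\times g)},
\end{multline*}
where $\scrR_0$ is holomorphic and bounded when all real parts are at least $-1/10$.

The Rankin--Selberg and symmetric square $L$-functions here have no zeros in $\Re s\ge1$. Away from $s=1$, they and their reciprocals are $O(|s|^\epsilon)$ there. This follows in the usual way from the standard zero-free region \cite[Theorem 5.44]{IK}. So \eqref{e:double} continues to our $\nu$ and $\mu$, and we may take $\Re z_1=\Re z_2=4$.

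Near the origin, $\scrR$ is a holomorphic function times
\[
\frac{(\nu+s_1)(\mu+s_2)}{4\nu\mu}\quad(f\ne g),\qquad\text{or}\qquad\frac{(\nu+s_1)(\mu+s_1)(\nu+s_2)(\mu+s_2)}{4\nu\mu(\nu+\mu)(s_1+s_2)}\quad(f=g).
\]
On $s_1=\nu$, $s_2=\mu$ these fractions equal $1$ and $\scrR=\E[Q]$. So the holomorphic factor takes the value $\E[Q]$ at the origin.

On our contours, uniformly in $T$, the integrand of \eqref{e:double} is
\[
\ll|z_1z_2|^{-1+\epsilon}|z_1+z_2|^{-1}+|z_1z_2|^{-3/2+\epsilon}.
\]
This is integrable. By dominated convergence and Laplace inversion, \eqref{e:double} tends to $\E[Q]\,I(a,b)$, where
\[
I(a,b)=\frac{(\phi'(\vartheta)+a\phi(\vartheta))(\phi'(\vartheta)+b\phi(\vartheta))}{4ab}\qquad(f\ne g),
\]
\[
I(a,b)=\frac1{4ab(a+b)}\int_0^\vartheta\big(\phi''+(a+b)\phi'+ab\phi\big)^2dx\qquad(f=g).
\]

It remains to evaluate $\sum_{\epsilon_1,\epsilon_2} e^{\epsilon_1a+\epsilon_2b}I(\epsilon_1a,\epsilon_2b)$ at $a=b=0$. For $f\ne g$ the value is $(\phi(\vartheta)+\phi'(\vartheta))^2=1$. For $f=g$, put $s=a+b$, $p=ab$ and $I_j=\int_0^\vartheta(\phi^{(j)})^2dx$. The terms $(a,b)$ and $(-a,-b)$ together give
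\[
\frac1{2p}\Big[\frac{\sinh s}s\big(I_2+(a^2+b^2)I_1+p^2I_0+2p\,\phi\phi'(\vartheta)\big)+\cosh s\,\big(\phi'(\vartheta)^2+p\,\phi(\vartheta)^2\big)\Big].
\]
The other two terms give the same with $p$ replaced by $-p$, where $s^2=a^2+b^2+2p$. So the value at the origin is the $p$-derivative of the bracket. By \eqref{e:phi} it is
\[
I_2/3+(\phi(\vartheta)+\phi'(\vartheta))^2=\mathsf v+1 .
\]

For the first moment we apply Proposition~\ref{prop:first} with $h\chi$ and $n\ll M\le T^{1/2}$. The off-diagonal is negligible by Lemma~\ref{lem:kernel}(4) with $w=\mu$, since $|m-n|/n\ge T^\epsilon\Delta^{-2}$. The diagonal is handled as above, with a single integral and $s_2=\mu$ in $\scrR$. Its limit is $\E[Q](\phi(\vartheta)+\phi'(\vartheta))=\E[Q]$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Insert Propositions~\ref{prop:diag} and~\ref{prop:OD} into \eqref{e:split}. Since
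\[
\Delta K(K+|t|)^{1/2}\asymp T^{3/2}\Delta^{-1/2}+T|t|^{1/2},
\]
this gives (a). For $\ell=1$ the term with $\theta$ is absent, which gives the first bound in the minimum in (b). For $|t|<1$ there is nothing more to prove. For $|t|\ge1$ the second bound comes from the last assertion of Proposition~\ref{prop:OD}.\qed

\subsection{Proof of Theorem~\ref{thm:nv}}
We need two lemmas. The first detects simultaneous non-vanishing from second moments alone.

\begin{lemma}\label{lem:ineq}
Fix $0<\mathsf v<2$. On a sequence of probability spaces, let $X_1,X_2$ be real random variables with
\[
\mathbf E(X_1+X_2)\to2,\qquad\mathbf E(X_1+X_2)^2\le4+2\mathsf v+o(1),\qquad\mathbf E(X_1-X_2)^2\le2\mathsf v+o(1).
\]
Then
\[
\mathbf P(X_1X_2\ne0)\ge\Big(\frac{2-\mathsf v}{2+\mathsf v}\Big)^2-o(1).
\]
\end{lemma}

\begin{proof}
Put $X_\pm=X_1\pm X_2$, and let $\scrS$ be the event $X_1X_2\ne0$. Off $\scrS$ we have $X_+^2=X_-^2$. So for $a>b>0$, everywhere,
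\[
2X_+\le(a-b)X_-^2+bX_+^2+b^{-1}\mathbf 1_{\scrS}+a^{-1}(1-\mathbf 1_{\scrS}).
\]
Taking expectations gives
\[
4\le2\mathsf va+4b+a^{-1}+(b^{-1}-a^{-1})\,\mathbf P(\scrS)+o(1).
\]
Choose $a=2/(2+\mathsf v)$ and $b=(2-\mathsf v)/(4+2\mathsf v)$. The right side, without the $o(1)$, increases strictly with $\mathbf P(\scrS)$. It equals $4$ when $\mathbf P(\scrS)=(2-\mathsf v)^2/(2+\mathsf v)^2$.
\end{proof}

The second lemma removes the weights $\omega_j$. The method goes back to Kowalski and Michel \cite{KM}; non-negative polynomials are used for the same purpose in \cite{WW}. Keep the notation of \S\ref{s:moll}, and put
\[
\Av[F]=\frac1{H_0}\sum_jh(r_j)\omega_jF(u_j),\qquad\Lambda(u_j)=\frac{L(1,\sym^2u_j)}{\zeta(2)}.
\]
Note that $\omega_j\Lambda(u_j)$ does not depend on $j$.

\begin{lemma}\label{lem:weights}
For each $z\ge2$ there is a polynomial $Q$ in the $\lambda_u(p)$, $p\le z$, that is non-negative at every $u_j$ and every $E_r$, and satisfies
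\[
\Av[Q]\to\E[Q]=1+O(1/z),\qquad\limsup_{T\to\infty}\Av\big[|\Lambda-Q|\big]\le2z^{-1/2}.
\]
\end{lemma}

\begin{proof}
Moving the contour in $h^+$ to $\Im r=-3/8$ gives $h^+(x)\ll T\Delta(x/T)^{3/4}$. So \eqref{e:kuz} and Weil's bound give
\begin{equation}\label{e:orth}
\Av[\lambda_u(m)\lambda_u(n)]=\delta_{m,n}+O(mn\,T^{-3/4}).
\end{equation}
Let $\Lambda_z=\prod_{p\le z}\sum_{e\ge0}\lambda_u(p^{2e})p^{-e}$. By \cite{KS}, all the $\lambda_u(p)$ lie in the box $|\lambda(p)|\le p^{7/64}+p^{-7/64}$. On this box $\Lambda_z$ is continuous and positive, and $\E[\Lambda_z]=1$. Choose a polynomial $Q\ge0$ with $|Q-\Lambda_z|\le1/z$ on the box. The first claim follows from \eqref{e:orth}.

For $r_j\le2T$, the convexity bound for $L(s,\sym^2u_j)$ gives
\[
\Lambda(u_j)-\Lambda_z(u_j)=\sideset{}{'}\sum_{n\le T^{6/5}}\frac{\lambda_j(n^2)}n\,e^{-n/T^{11/10}}+O_z(T^{-1/30}).
\]
The sum is over those $n$ that have a prime factor larger than $z$. By \eqref{e:orth}, the terms with $n\le T^{1/20}$ have mean square at most $\sum_{n>z}n^{-2}+o(1)$.

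For the other terms we use the large sieve in short intervals \cite{J}:
\[
\sum_{T\le r_j\le T+\Delta}\omega_j\Big|\sum_{n\le N}a_n\lambda_j(n)\Big|^2\ll(T\Delta+N)(TN)^\epsilon\sum_{n\le N}|a_n|^2 .
\]
It shows that a dyadic block $n\asymp N$ has mean square $O\big(T^\epsilon(N^{-1}+N/(T\Delta))\big)$. For $T^{1/20}\le N\le T^{6/5}$ this saves a power of $T$. Hence $\Av[|\Lambda-\Lambda_z|^2]\le(1+o(1))\sum_{n>z}n^{-2}+o(1)$, and the second claim follows.
\end{proof}

We now prove the theorem. Take $\theta=7/64$. Choose $\alpha'<\alpha$ close to $\alpha$, and $\vartheta<\vartheta_{\alpha'}$ close to $\vartheta_\alpha$. Let $\Delta\asymp T^{\alpha'}$, so that \eqref{e:vartheta} holds for $\alpha'$. With $Q$ as in Lemma~\ref{lem:weights}, give the $u_j$ the probability measure
\[
\mathbf E[F]=\Av[QF]/\Av[Q].
\]

The continuous spectrum contributes $O(T^{1+\epsilon}M^{1/2})=o(H_0)$ to $\scrA_h[Q\scrX_f]$, by the mean value bound for $|L(1/2+ir,f)|^2$. Its contribution to $\scrA_h[Q\scrX_f^2]$ and to $\scrA_h[Q(\scrX_f\pm\scrX_g)^2]$ is non-negative. So Proposition~\ref{prop:moll} gives $\mathbf E\scrX_f\to1$, $\mathbf E\scrX_g\to1$ and
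\[
\mathbf E\scrX_f^2\le1+\mathsf v+o(1),\qquad\mathbf E(\scrX_f\pm\scrX_g)^2\le2+2\mathsf v\pm2+o(1).
\]
By the Cauchy--Schwarz inequality, $L(1/2,f\times u_j)\ne0$ with probability at least
\[
(1+\mathsf v)^{-1}-o(1)=1-(1+\vartheta)^{-3}-o(1).
\]
If $(1+\vartheta)^3>3/2$, then $\mathsf v<2$. By Lemma~\ref{lem:ineq}, both central values are then non-zero with probability at least
\[
\Big(\frac{2-\mathsf v}{2+\mathsf v}\Big)^2-o(1)=\Big(\frac{2(1+\vartheta)^3-3}{2(1+\vartheta)^3-1}\Big)^2-o(1).
\]

Let $\scrS$ be either of the two sets of forms, and $\varpi$ the corresponding constant. By Lemma~\ref{lem:weights}, letting $T\to\infty$ and then $z\to\infty$,
\[
\frac{\sum_{u_j\in\scrS}h(r_j)}{\sum_jh(r_j)}=\frac{\Av[\Lambda\mathbf 1_{\scrS}]}{\Av[\Lambda]}\ge\varpi-o(1).
\]
Finally, keep $\Delta=T^{\alpha'}$ and integrate the numerator and the denominator over the centre of the Gaussian in $[T,T+T^\alpha]$. The integrated weight is $\sqrt\pi\,\Delta$ times the indicator function of this interval, up to a negligible error, except within $\Delta\log T$ of the endpoints. By Weyl's law these two ranges contain $o(T^{1+\alpha})$ forms, while the interval contains $\asymp T^{1+\alpha}$. Letting $\alpha'\to\alpha$ and $\vartheta\to\vartheta_\alpha$ completes the proof.\qed

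\end{document}
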